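\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\sfA{\mathsf{A}}
\def\sfB{\mathsf{B}}
\def\sfC{\mathsf{C}}
\def\sfD{\mathsf{D}}
\def\sfK{\mathsf{K}}
\def\sfL{\mathsf{L}}
\def\sfP{\mathsf{P}}
\def\sfQ{\mathsf{Q}}
\def\mcO{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\fSpcnt}{fSpcnt}
\DeclareMathOperator{\Spcnt}{Spcnt}

\title{Spaces of thick subcategories from scratch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Gratz and Stevenson proved that a distributive lattice of thick subcategories is the lattice of open subsets of a sober space, and attached two universal spectra to any essentially small triangulated category. We give one short proof of all three results, directly from the definitions. It uses no frames, compact elements, Stone duality, or adjoint functor theorem. We retain one classical application of Zorn's lemma, and show that some form of choice is necessary.
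\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much theory does it take to describe thick subcategories by open subsets? For radical ideals in a tensor triangulated category the model is Balmer's spectrum \cite{Balmer}. Without a tensor product there is an evident obstruction: open subsets form a distributive lattice, and thick subcategories frequently do not. Gratz and Stevenson \cite{GS} showed that this is the only obstruction. Throughout, $\sfK$ is an essentially small triangulated category.

\begin{thm*}[Theorem~\ref{thm:main}]
If the lattice $\Thick(\sfK)$ of thick subcategories is distributive, then it is isomorphic to the lattice of open subsets of a sober space whose points are the prime thick subcategories of $\sfK$.
\end{thm*}

They also produced two spaces which make sense whether or not the lattice is distributive.

\begin{thm*}[Sections~\ref{ssec:supports} and~\ref{ssec:functors}]
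There is a sober space $\fSpcnt\sfK$, contravariantly functorial for exact functors, which carries the terminal support datum on $\sfK$.
\end{thm*}

\begin{thm*}[Sections~\ref{sec:main} and~\ref{ssec:lattices}]
There is a sober space $\Spcnt\sfK$ with a canonical map to $\fSpcnt\sfK$. It is universal for maps from $\Thick(\sfK)$ to a lattice of open subsets which preserve joins and finite meets. Its own open subsets classify the thick subcategories whenever $\Thick(\sfK)$ is distributive.
\end{thm*}

The purpose of this note is to prove these theorems together and with as little as possible. We take $\fSpcnt\sfK$ to be the set of all thick subcategories, and cut out $\Spcnt\sfK$ inside it by asking that certain pairs of open subsets agree. This description gives the open subsets and the universal property of $\Spcnt\sfK$ with no further work. A single observation, Lemma~\ref{lem:key}, then makes both spaces sober. What remains is to supply enough primes.

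Let us compare this with earlier work. In \cite{GS} the first theorem is reached by proving a finiteness lemma for joins, deducing that $\Thick(\sfK)$ is a frame, finding enough points, and applying Stone duality. The two spectra come from two adjunctions, one supplied by the special adjoint functor theorem, and their spaces of points are shown to be sober by separate arguments. Of these steps we keep only the search for points. In lattice theory the first theorem belongs to the spectral theory of distributive algebraic lattices \cite{BF,HL}; we use neither that theory nor the fact that $\Thick(\sfK)$ is algebraic.

The shortest treatment of the second theorem that we know is due to Balmer and Ocal \cite{BO}, and Krause \cite{Krause} extends it to semilattices and bounded lattices. Balmer and Ocal use closed supports, and do not address sobriety or the other two theorems. Krause's classification concerns ideals of a bounded distributive lattice, and quotes the spatiality of coherent frames. Spectra consisting of thick subcategories also appear in the work of Matsui and Takahashi \cite{MT}.

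We should be plain about the limits of the simplification. It consists in removing steps and in making the three theorems share those that remain; it is not a new way of constructing primes. The maximality argument in Theorem~\ref{thm:main} is the classical one, going back to Krull and Stone \cite{Stone} and used in \cite[Theorem~4.3.1]{GS}, and we have not shortened it. For the first theorem taken alone, our proof is thus the classical proof with its surrounding theory removed. The formula in the proof of Theorem~\ref{thm:support} is that of Balmer and Ocal, and Lemma~\ref{lem:key} is a form of the standard sobriety argument for hull-kernel topologies (cf.\ \cite{HL} and \cite[Lemma~2.3.5]{GS}).

After fixing terminology we prove the first theorem in Section~\ref{sec:main} and the universal properties in Section~\ref{sec:universal}. No outside result other than Zorn's lemma is used there. In Section~\ref{sec:choice} we explain why that lemma cannot simply be dropped.

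\section{Preliminaries}

This section contains only definitions and notation.

\subsection{Spaces}

We write $\mcO(Y)$ for the lattice of open subsets of a space $Y$. A subset $Z\subseteq Y$ is \emph{irreducible} if it is non-empty and, whenever two open subsets both meet $Z$, so does their intersection. This depends only on the induced topology of $Z$. The space $Y$ is \emph{sober} if each irreducible closed subset is the closure of exactly one point.

\subsection{Thick subcategories}

A full subcategory of $\sfK$ is \emph{thick} if it contains $0$ and is closed under isomorphisms, shifts in both directions, cones, and summands. Each condition involves finitely many objects, so the union of a non-empty directed family of thick subcategories is thick. We write $\thick(C)$ for the smallest thick subcategory containing a collection of objects $C$.

The thick subcategories form a complete lattice $\Thick(\sfK)$, with intersections as meets and with $\bigvee_i\sfA_i=\thick(\bigcup_i\sfA_i)$. Finite meets always include the empty meet $\sfK$. The lattice is \emph{distributive} if $\cap$ distributes over $\vee$. In that case, expanding twice gives
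\begin{equation}\label{eq:dist}
(\sfP\vee\sfC)\cap(\sfP\vee\sfD)=\sfP\vee(\sfP\cap\sfD)\vee(\sfC\cap\sfD)=\sfP\vee(\sfC\cap\sfD).
\end{equation}

\begin{defn}
A thick subcategory $\sfP$ is \emph{prime} if $\sfP\neq\sfK$ and, for all thick $\sfA$ and $\sfB$, the inclusion $\sfA\cap\sfB\subseteq\sfP$ forces $\sfA\subseteq\sfP$ or $\sfB\subseteq\sfP$.
\end{defn}

\section{Distributivity is enough}\label{sec:main}

In this section we define the two spaces, check that they are sober, and prove the classification. Distributivity is needed only for the last of these.

\subsection{The construction}\label{ssec:construction}

\begin{defn}
We let $\fSpcnt\sfK$ be the set $\Thick(\sfK)$ with the topology generated by the subsets
\[
U_\sfA=\{\sfP\in\Thick(\sfK)\mid\sfA\nsubseteq\sfP\},\qquad \sfA\in\Thick(\sfK).
\]
We let $\Spcnt\sfK$ be the subspace of primes, and put $V_\sfA=U_\sfA\cap\Spcnt\sfK$. The comparison map $\Spcnt\sfK\to\fSpcnt\sfK$ is the inclusion.
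\end{defn}

To contain a join is to contain each of its terms, so
\begin{equation}\label{eq:join}
U_{\bigvee_i\sfA_i}=\bigcup_iU_{\sfA_i}.
\end{equation}
Since $U_{\sfA\cap\sfB}\subseteq U_\sfA\cap U_\sfB$ always holds, the definition of a prime can be read as follows:
\begin{equation}\label{eq:prime}
\text{$\sfP$ is prime}\iff
\begin{array}{l}
\text{$\sfP\in U_\sfK$ and, for all $\sfA$ and $\sfB$, the subsets}\\
\text{$U_{\sfA\cap\sfB}$ and $U_\sfA\cap U_\sfB$ agree at $\sfP$.}
\end{array}
\end{equation}
Here two subsets \emph{agree} at a point if both contain it or neither does. By \eqref{eq:join} and \eqref{eq:prime} the $V_\sfA$ are closed under unions and finite intersections. As they generate the topology of $\Spcnt\sfK$, they are all of its open subsets.

\subsection{Sobriety}

\begin{lem}\label{lem:key}
Let $Z\subseteq\fSpcnt\sfK$ be irreducible and set $\sfQ=\bigcap_{\sfP\in Z}\sfP$. An open subset contains $\sfQ$ if and only if it meets $Z$.
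\end{lem}
\begin{proof}
For $U_\sfA$ both conditions say that some member of $Z$ fails to contain $\sfA$. The open subsets for which the two conditions are equivalent are closed under unions and, since $Z$ is irreducible, under finite intersections. So every open subset is among them.
\end{proof}

\begin{prop}\label{prop:sober}
The spaces $\fSpcnt\sfK$ and $\Spcnt\sfK$ are sober.
\end{prop}
\begin{proof}
Let $Z$ be an irreducible closed subset of either space, and take $\sfQ$ as in the lemma. If $Z$ consists of primes then $U_\sfK$ meets $Z$, and $U_{\sfA\cap\sfB}$ meets $Z$ exactly when $U_\sfA\cap U_\sfB$ does, so $\sfQ$ is prime by the lemma and \eqref{eq:prime}. Hence $\sfQ$ lies in the space under consideration. As $\{\sfQ\}$ and $Z$ meet the same open subsets they have the same closure, namely $Z$. Finally, distinct points have distinct closures: if $\sfP\nsubseteq\sfP'$ then $U_\sfP$ contains $\sfP'$ but not $\sfP$.
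\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
If $\Thick(\sfK)$ is distributive then $\sfA\mapsto V_\sfA$ is a lattice isomorphism
\[
\Thick(\sfK)\stackrel{\sim}{\longrightarrow}\mcO(\Spcnt\sfK)
\]
onto the open subsets of the sober space $\Spcnt\sfK$. Its inverse is $V\mapsto\bigcap_{\sfP\notin V}\sfP$, where $\sfP$ runs over primes.
\end{thm}
\begin{proof}
The map preserves order, and is onto by Section~\ref{ssec:construction}. It therefore suffices to show that every thick $\sfB$ is the intersection of the primes containing it, that is, of the primes outside $V_\sfB$. Indeed, the displayed formula is then an order preserving inverse.

Let $s\notin\sfB$. Unions of non-empty chains of thick subcategories are thick, so Zorn's lemma gives a thick $\sfP\supseteq\sfB$ which is maximal subject to $s\notin\sfP$. In particular $\sfP\neq\sfK$. If $\sfC$ and $\sfD$ are thick and neither is contained in $\sfP$, then maximality and \eqref{eq:dist} give
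\[
s\in(\sfP\vee\sfC)\cap(\sfP\vee\sfD)=\sfP\vee(\sfC\cap\sfD),
\]
so $\sfC\cap\sfD\nsubseteq\sfP$. Thus $\sfP$ is a prime which contains $\sfB$ and omits $s$.
\end{proof}

\begin{rem}
Infinite distributivity of $\Thick(\sfK)$ is now a consequence of the theorem, rather than a step towards it. So a distributive $\Thick(\sfK)$ is a spatial frame, which is the formulation in \cite[Corollary~4.3.2]{GS}.
\end{rem}

\section{The universal properties}\label{sec:universal}

We now drop the distributivity hypothesis. In this section $Y$ is an arbitrary space, not necessarily sober.

\subsection{Supports}\label{ssec:supports}

We use open supports, as in \cite[Section~5.4]{GS}.

\begin{defn}
A \emph{support datum} on $\sfK$ with values in $Y$ assigns an open subset $\sigma(a)\subseteq Y$ to each object $a$, in such a way that:
\begin{itemize}
\item[(i)] $\sigma(0)=\varnothing$;
\item[(ii)] $\sigma(\Sigma^ia)=\sigma(a)$ for every integer $i$;
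\item[(iii)] $\sigma(a\oplus b)=\sigma(a)\cup\sigma(b)$;
\item[(iv)] $\sigma(b)\subseteq\sigma(a)\cup\sigma(c)$ for every distinguished triangle $a\to b\to c\to\Sigma a$.
\end{itemize}
A morphism $(Y,\sigma)\to(Y',\sigma')$ is a continuous map $f$ with $\sigma(a)=f^{-1}\sigma'(a)$ for all $a$.
\end{defn}

Put $\supp a=U_{\thick(a)}=\{\sfP\mid a\notin\sfP\}$. These subsets generate the topology of $\fSpcnt\sfK$, because $U_\sfA=\bigcup_{a\in\sfA}\supp a$.

\begin{thm}\label{thm:support}
Sending $f$ to $f^{-1}\supp(-)$ is a bijection from continuous maps $Y\to\fSpcnt\sfK$ to support data with values in $Y$. In other words, $(\fSpcnt\sfK,\supp)$ is the terminal support datum.
\end{thm}
\begin{proof}
The rule
\[
a\in f(y)\iff y\notin\sigma(a)
\]
matches families of full subcategories $f(y)$, indexed by the points of $Y$, with families of subsets $\sigma(a)\subseteq Y$, indexed by the objects of $\sfK$. At a point $y$, axioms (i)--(iv) say that $f(y)$ contains $0$ and is closed under shifts, finite sums, summands, and extensions. This says exactly that $f(y)$ is thick: cones are extensions after rotating, and an isomorphism $a\to b$ fits in a triangle $a\to b\to0\to\Sigma a$. The rule then reads $\sigma(a)=f^{-1}\supp a$, so all the $\sigma(a)$ are open precisely when $f$ is continuous.
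\end{proof}

\subsection{Maps of lattices}\label{ssec:lattices}

\begin{prop}\label{prop:lattices}
Sending $f$ to the map $\phi(\sfA)=f^{-1}U_\sfA$ is a bijection from continuous maps $Y\to\fSpcnt\sfK$ to join preserving maps $\Thick(\sfK)\to\mcO(Y)$. The map $\phi$ also preserves finite meets if and only if $f$ lands in $\Spcnt\sfK$.
\end{prop}
\begin{proof}
Given $f$, the map $\phi$ preserves joins by \eqref{eq:join}, and it determines $f$ through
\[
\sfA\subseteq f(y)\iff y\notin\phi(\sfA).
\]
Given a join preserving $\phi$, put $f(y)=\bigvee\{\sfA\mid y\notin\phi(\sfA)\}$. Then $y\notin\phi(f(y))$ and $\phi$ preserves order, so the same equivalence holds. Hence $f^{-1}U_\sfA=\phi(\sfA)$, and $f$ is continuous. The last assertion is \eqref{eq:prime} applied to each $f(y)$.
\end{proof}

\begin{rem}
The two spectra of \cite{GS} are defined by adjunctions which amount to these two universal properties, for sober $Y$. Our spaces are sober by Proposition~\ref{prop:sober}, so they are canonically homeomorphic to theirs, as the notation suggests.
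\end{rem}

\subsection{Functoriality}\label{ssec:functors}

Let $F\colon\sfK\to\sfL$ be an exact functor between essentially small triangulated categories. Preimages of thick subcategories are thick, so $\sfP\mapsto F^{-1}\sfP$ is a map $\fSpcnt\sfL\to\fSpcnt\sfK$. It pulls $\supp a$ back to $\supp Fa$, and so is continuous. Taking preimages respects identities and composition. Thus $\fSpcnt$ is a contravariant functor to sober spaces.

Following \cite{GS}, call $F$ \emph{confluent} if $\sfA\mapsto\thick(F\sfA)$ preserves finite meets. The map above pulls $U_\sfA$ back to $U_{\thick(F\sfA)}$. For confluent $F$ it therefore sends primes to primes, by \eqref{eq:prime}. So $\Spcnt$ is functorial for confluent functors, and the comparison map is natural. This completes the proofs of the three theorems in the introduction.

\section{What we cannot do without}\label{sec:choice}
\setcounter{subsection}{1}

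Zorn's lemma was used once, in Theorem~\ref{thm:main}. We finish by showing that every proof of that theorem needs some choice. The lattice computation below is a special case of Thomason's classification \cite{Thomason}; we do it by hand to see that it takes place in ZF.

\begin{prop}
In ZF, Theorem~\ref{thm:main} implies that every non-zero Boolean ring has a prime ideal.
\end{prop}
\begin{proof}
Let $R$ be such a ring. Let $\sfK$ be the homotopy category of bounded complexes of finitely generated projective $R$-modules, each given as the image of an idempotent matrix. The matrix entries describing a complex generate a finite subring of $R$, which is a product of fields. The complex is extended from this subring, so in $\sfK$ it is a finite sum of shifts of modules $eR$ with $e\in R$.

It follows that $\sfA\mapsto I(\sfA)=\{e\mid eR\in\sfA\}$ preserves and reflects inclusions of thick subcategories. Each $I(\sfA)$ is an ideal, since $erR$ is a summand of $eR$ and $(e+e')R\cong e(1-e')R\oplus e'(1-e)R$. Every ideal $J$ occurs. Indeed, the kernels of the exact functors $a\mapsto(1-e)a$, for $e\in J$, form a directed family, and their union contains $e'R$ exactly when $e'\in J$.

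Hence $\Thick(\sfK)$ is the lattice of ideals of $R$. It is distributive, because intersections of ideals in a Boolean ring are products. It has at least two elements, so the theorem provides a prime $\sfP$. The ideal $I(\sfP)$ is proper, and it is prime because $eR\cap e'R=ee'R$.
\end{proof}

Feferman \cite{Feferman} showed that if ZF is consistent then it remains so after adding the statement that every ultrafilter on $\mathbb{N}$ is principal. Under that statement the Boolean ring of subsets of $\mathbb{N}$ modulo finite subsets has no prime ideal. Thus, if ZF is consistent, it does not prove Theorem~\ref{thm:main}.

\end{document}
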